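# Darboux Transformation and Multi-solitons for the Nonisospectral and Variable-coefficient KdV Equation without the Integrability Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-solitons of the nonisospectral and variable-coefficient Korteweg–de Vries equation have been obtained under a constraint which says that a combination $\rho(t)$ of the coefficients is constant. We remove this constraint. For arbitrary coefficients, the $N$-fold Darboux transformation is turned into an exact system for the spectral parameters, the phases and a seed. From this system we generate $N$-soliton solutions with prescribed spectral parameters, and prove their stability, whenever the variations of $\log|\rho|$ over unit intervals of the soliton's own time are square summable. A radiation law for the leading soliton shows that, for monotone $\rho$, this condition is also necessary. For the damping $\alpha/t$, multi-solitons exist for every $\alpha<1/2$ and cease to exist at the cylindrical value $\alpha=1/2$.

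## I. Introduction

Korteweg–de Vries (KdV) equations with time-dependent coefficients model long waves in shoaling water and in inhomogeneous plasmas. Their solitons are usually produced by inverse scattering, bilinear methods or the Darboux transformation (DT) [2,3]. For a nonuniform medium with relaxation the model is

$$u_t+a(t)uu_x+b(t)u_{xxx}+c(t)u+[d_1(t)+d_2(t)x]u_x=0. \tag{1}$$

Liu and Yu [1] constructed a DT and multi-solitons of Eq. (1) under the constraint that

$$\rho(t)=\frac{6b(t)}{a(t)}\,e^{\int(c-2d_2)dt} \tag{2}$$

is constant. Reduction to KdV goes little further. By the criterion of Popovych and Vaneeva [4], Eq. (1) is point-equivalent to KdV exactly when $\rho^2$ is affine in $\int be^{-3\int d_2}$, which adds only the cylindrical equation; see also [5].

For other coefficients, formal perturbation theory predicts an adiabatic soliton followed by a shelf [6,7]. The closest rigorous result is due to Westdorp and Hupkes [8]. They prove the stability of one soliton, in $H^1$ and weighted $H^1$, under a small forcing $\epsilon f(\epsilon t/E)u$ with $|f(t)|\le e^{-t}$. They suggest extensions to $f\in L^1\cap L^\infty$ and to $L^2$ data. Their stochastic sequel [9] also assumes integrable forcing. One soliton in a spatially slowly varying medium is studied in [10,11], and $N$-solitons with constant coefficients in [12,13].

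However, we know of no result that determines the coefficients for which multi-solitons exist. This is the question treated here.

Let $a,b\in C^1$ and $c,d_1,d_2\in C^0$ on $[0,t_*)$, with $a\ne0$ and $b>0$. Integrals in $t$ start at $0$. The substitution

$$\tau=\int b\rho^{-2}e^{-3\int d_2},\quad y=|\rho|^{-2/3}\Big(xe^{-\int d_2}-\int d_1e^{-\int d_2}\Big),\quad u=\rho|\rho|^{-4/3}e^{-\int c}\,v(y,\tau) \tag{3}$$

transforms Eq. (1) into

$$v_\tau+6vv_y+v_{yyy}+\sigma(\tau)\big(yv_y+\tfrac12v\big)=0,\qquad \sigma=-\frac23\frac{d\log|\rho|}{d\tau}. \tag{4}$$

This equation conserves the $L^2(\mathbb R)$ norm $\|v\|$. The variable $\tau$ is the soliton's own time, and we assume $\tau\to\infty$ as $t\to t_*$.

Put $Q_\kappa=2\kappa^2\operatorname{sech}^2\kappa y$. An *$N$-soliton solution* with spectral parameters $0<\bar\kappa_1<\dots<\bar\kappa_N$ is an $L^2$ solution such that, as $\tau\to\infty$,

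$$\Big\|v-\sum_jQ_{\bar\kappa_j}(\cdot-y_j(\tau))\Big\|\to0,\qquad y_{j+1}-y_j\to+\infty. \tag{5}$$

We measure the failure of the constraint on a $\tau$-interval $J$ by

$$S_J^2=\int_{\mathbb R}\Big(\int_{J\cap[s,s+1]}|\sigma|\,d\tau\Big)^2ds. \tag{6}$$

**Main Theorem.**

*(i) If $S_{[0,\infty)}<\infty$, Eq. (1) has $N$-soliton solutions for every $N$ and all spectral parameters, with $N$ free phases. This holds in particular if*

$$\int_0^{t_*}\frac{\rho_t^2}{b}\,e^{3\int d_2}\,dt=\frac94\int_0^\infty\sigma^2d\tau<\infty.$$

*(ii) Let $\rho$ be monotone, and let $\rho_i$ be its value at $\tau=i$. Then Eq. (1) has an $N$-soliton solution if and only if*

$$\sum_{i\ge0}\Big(\log\frac{\rho_{i+1}}{\rho_i}\Big)^2<\infty. \tag{7}$$

The case of [1] is $S_{[0,\infty)}=0$. In the theorem, $\rho$ may tend to $0$ or to infinity.

Several tools are borrowed. Miura and Bäcklund maps were used for stability in [12,14–16]. The weighted mass identity goes back to [17,18], the backward construction of multi-solitons follows [19], and the exponential weights follow [20].

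Section II constructs the DT for arbitrary coefficients. Section III generates the multi-solitons and proves their stability. Section IV discusses the roles of the parameters. Section V derives the radiation law and the necessity of (7), and Section VI concludes.

## II. Construction of DT

In the variables $T=\int be^{-3\int d_2}$, $X=|\rho|^{2/3}y$ and $U=|\rho|^{-4/3}v$, Eq. (4) reads

$$U_T+6UU_X+U_{XXX}+(\rho_T/\rho)U=0.$$

The last term is a bounded linear perturbation on compact time intervals. The standard theory [17,21,22] therefore gives global well-posedness in $L^2$, in both time directions, and persistence of the Schwartz class. The flow is also weakly continuous. Indeed, a bounded sequence of solutions is bounded in the Bourgain space and, by local smoothing, in $L^2_TH^1_{\rm loc}$. Its weak limits thus solve the equation in the uniqueness class.

Fix $\bar\kappa$, and put $\nu=\bar\kappa_1/2$ and $\beta=\nu/8$. Constants $C,c_0>0$ depend only on $\bar\kappa$. Primes denote spatial derivatives and dots denote $\partial_\tau$. The data of the DT are a real seed $w\in L^2$, spectral parameters $\kappa$ and phases $z\in\mathbb R^N$, with

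$$\|w\|+|\kappa-\bar\kappa|<\delta_0,$$

where $\delta_0$ is small. A superscript $0$ denotes the value at $w=0$ for the same $\kappa,z$. Let $\phi(\eta)=\int_{-\infty}^\eta\operatorname{sech}\nu s\,ds$, and define

$$n(y)^2=\int e^{-2\nu|y-s|}w(s)^2ds,\qquad E=\sum_{i<j}\operatorname{sech}\beta(z_j-z_i),$$

$$I^2=\sum_j\int\phi'(y-z_j)w^2,\qquad H^2=\sum_j\int\phi'(y-z_j)(w^2+w'^2).$$

We will repeatedly use

$$n\le\|w\|,\quad \|n\|\le C\|w\|,\quad n(s)\le e^{\nu|y-s|}n(y),\quad n(z_j)\le I,\quad \int\phi'(y-z_j)n^2\le CI^2.$$

### Wave functions

The Lax pair of KdV is

$$\Phi''+w\Phi=\kappa_j^2\Phi,\qquad \Phi_\tau=w'\Phi-(4\kappa_j^2+2w)\Phi'. \tag{8}$$

The Riccati equation $m'+m^2=\kappa_j^2-w$ has solutions $m_j^\pm=\pm\kappa_j+r_j^\pm$ with $|r_j^\pm|\le Cn$. They are obtained by contraction from

$$r_j^\pm(y)=\mp\int_0^\infty e^{-2\kappa_js}\big(w+(r_j^\pm)^2\big)(y\mp s)\,ds,$$

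and $r_j^\pm\in H^1$ depends smoothly on $(w,\kappa)$. Put

$$f_j^\pm=\exp\int_{z_j}^ym_j^\pm,\qquad \Phi_j=f_j^++(-1)^{j-1}f_j^-,\qquad \theta_j=\frac{f_j^+}{f_j^++f_j^-}.$$

Let $W_0=1$. Let $W_j$ be the determinant whose $i$-th column consists of the first $j$ terms of $\Phi_i,\Phi_i',\kappa_i^2\Phi_i,\kappa_i^2\Phi_i',\dots$. For smooth $w$, row operations show that $W_j$ is the Wronskian of $\Phi_1,\dots,\Phi_j$. They also show that $W_j'$ is obtained by replacing the last row by the next one. The identities below extend to $w\in L^2$ by continuity.

Expanding the columns gives

$$W_j=P_j\prod_{i\le j}(f_i^++f_i^-),$$

where $P_j$ is a polynomial in $(\kappa,m,\theta)$, and likewise for $W_j'$. At $m_i^\pm=\pm\kappa_i$, the polynomial $P_j$ is a convex combination of the numbers $\prod_{i<l\le j}|\epsilon_l\kappa_l-\epsilon_i\kappa_i|$, $\epsilon_i=\pm1$. Hence $P_j\ge c_0$ for all $\theta\in[0,1]^N$ when $\delta_0$ is small. The DT

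$$\varphi_j=\frac{W_j}{W_{j-1}},\quad q_j=\frac{\varphi_j'}{\varphi_j},\quad v_0=w,\quad v_j=v_{j-1}+2q_j',\quad \mathcal D(w,\kappa,z)=v_N \tag{9}$$

is therefore regular. Crum's theorem [2] gives

$$v_{j-1}=\kappa_j^2-q_j^2-q_j',\qquad v_j=\kappa_j^2-q_j^2+q_j'. \tag{10}$$

Since $v_j^2-v_{j-1}^2=4q_j'(\kappa_j^2-q_j^2)$ and $q_j(\pm\infty)=\pm\kappa_j$,

$$\|v_N\|^2=\|w\|^2+\tfrac{16}3\sum_j\kappa_j^3. \tag{11}$$

### Estimates uniform in the phases

The function $q_j$ is a rational function of $(\kappa,m,\theta_1,\dots,\theta_j)$ with bounded derivatives. It is a Möbius function of $\theta_j$. The $i$-th Darboux step multiplies the Wronskian of two solutions at level $\kappa_j^2$ by $\kappa_i^2-\kappa_j^2$. Hence

$$\frac{\partial q_j}{\partial\theta_j}=(m_j^+-m_j^-)\frac{P_{j-1}^2}{P_j^2}\prod_{i<j}(\kappa_j^2-\kappa_i^2)\ge c_0. \tag{12}$$

Next, $\theta_i$ is the logistic function of $2\kappa_i(y-z_i)+\int_{z_i}^y(r_i^+-r_i^-)$. The integral is bounded by $C|y-z_i|\min(\delta_0,e^{\nu|y-z_i|}n(y))$. Therefore $|\theta_i-\theta_i^0|\le Cn$, and by (10),

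$$|q_j-q_j^0|+|v_j-v_j^0-(-1)^jw|\le Cn. \tag{13}$$

Put $G_j(y,s)=\varphi_j(y)^2/\varphi_j(s)^2=\exp(-2\int_y^sq_j)$. The function $\varphi_j^0$ is comparable to $\cosh\kappa_j(y-z_j)$. So for $y$ between $z_j$ and $s$, (13) gives

$$G_j\le Ce^{-2\nu|y-s|},\qquad |G_j-G_j^0|\le Ce^{-2\nu|y-s|}n(y). \tag{14}$$

The function $v_N^0$ is the classical $N$-soliton profile. It and its $\kappa$-derivatives are bounded by $C\sum_ie^{-2\nu|y-z_i|}$. At each $y$, all the $\theta_i^0$ except the one with the nearest $z_i$ are within $e^{-\kappa_1L}$ of $0$ or $1$, where $L=\min_{i\ne j}|z_i-z_j|$. Consequently

$$\|\mathcal D(w,\kappa,z)-\mathcal D(0,\bar\kappa,z)\|\le C(\|w\|+|\kappa-\bar\kappa|),\qquad \Big\|v_N^0-\sum_jQ_{\kappa_j}(\cdot-z_j-s_j)\Big\|\le CE. \tag{15}$$

Here the $s_j$ are the usual bounded phase shifts. They depend smoothly on $\kappa$ once the order of the $z_i$ is fixed.

Define

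$$\mu_j=\frac{\varphi_j^{-2}}{\int\varphi_j^{-2}},\qquad \langle h\rangle_j=\int\mu_jh,$$

$$\mathcal G_jh=\int_{-\infty}^yG_j(y,s)\big(h(s)-\langle h\rangle_j\big)ds=-\int_y^\infty G_j(y,s)\big(h(s)-\langle h\rangle_j\big)ds.$$

We use the first expression for $y\le z_j$ and the second for $y\ge z_j$, so that (14) always applies. Note that

$$(\mathcal G_jh)'=2q_j\mathcal G_jh+h-\langle h\rangle_j. \tag{16}$$

**Lemma 1.** *The map $\mathcal D$ is continuous and injective, and its image is open in $L^2$. Its inverse is smooth, with derivative bounded by $C$.*

*Proof.* Continuity follows from (10), (13) and dominated convergence. By (10), $1/\varphi_j$ is a positive $L^2$ eigenfunction of $-\partial_y^2-v_j$, so it is the ground state. Thus $v_j$ determines $\kappa_j$, $q_j$ and $v_{j-1}$. Once $w$ is known, (12) determines $z_1,z_2,\dots$ in turn. This proves injectivity.

Linearizing (10) shows that a variation $\mathrm dv_j=h$ corresponds to

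$$\mathrm d(\kappa_j^2)=\langle h\rangle_j,\qquad \mathrm dq_j=\mathcal G_jh,\qquad \mathrm dv_{j-1}=h-2(\mathcal G_jh)'. \tag{17}$$

We have $\|\mathcal G_jh\|_\infty+\|(\mathcal G_jh)'\|\le C\|h\|$. This follows from (14), (16), the bound $\|q_j'\|\le C$, and the identity

$$2q_j(y)\int_y^\infty G_j\,ds-1=2\int_y^\infty G_j(y,s)\big(q_j(y)-q_j(s)\big)ds$$

together with its mirror image.

So the map $(\kappa_j,q_j)\mapsto v_j$, on the set $q_j-\kappa_j\tanh y\in H^1$, has an invertible derivative. Every $\tilde v$ near $v_N$ thus has a chain (10), depending smoothly on $\tilde v$. By (12), we can choose $\tilde z_1,\tilde z_2,\dots$ smoothly so that the $q_j$ of this chain and of (9) agree at one point. They then agree everywhere, because they solve the same Riccati equation.

Finally, $\|\mathrm dm\|_\infty\le C\|\mathrm dv_N\|$, and

$$\mathrm d\theta_i(y)=-\theta_i(1-\theta_i)\,(m_i^+-m_i^-)(z_i)\,\mathrm dz_i+O(\|\mathrm dm\|_\infty).$$

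Evaluating $\mathrm dq_j$ at $y=z_j$ gives a triangular system for $\mathrm dz$. Its diagonal is bounded away from zero by (12). Hence $|\mathrm dz|\le C\|\mathrm dv_N\|$. ∎

We call $(w,\kappa,z)$ the *coordinates* of $v=\mathcal D(w,\kappa,z)$. By Lemma 1, a $C^1$ curve in $L^2$ can lose its coordinates only when $\|w\|+|\kappa-\bar\kappa|$ reaches $\delta_0$. In particular, if $v$ is within a small distance $\varepsilon$ of $\mathcal D(0,\bar\kappa,z)$, its coordinates are within $C\varepsilon$ of $(0,\bar\kappa,z)$. If $v$ is Schwartz, so is each $v_j$.

### The transformed equation

Set $F_N=0$. For $j=N,\dots,1$, define

$$g_j=\mathcal G_j(v_{j-1}-2F_j),\qquad A_j=\langle F_j-\tfrac12v_{j-1}\rangle_j,\qquad F_{j-1}=F_j+(q_j+g_j)'. \tag{18}$$

**Theorem 1.** *For arbitrary coefficients, the coordinates of a Schwartz solution of Eq. (4) satisfy*

$$\dot v_j+6v_jv_j'+v_j'''+\sigma(yv_j'+\tfrac12v_j)=\sigma F_j\qquad(0\le j\le N), \tag{19}$$

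$$\partial_\tau(\kappa_j^2)=\sigma A_j,\qquad \dot z_j=4\kappa_j^2+2w(z_j)+\sigma(z_j+B_j),\qquad |B_j|\le C. \tag{20}$$

*Proof.* Write

$$\dot v=-(6vv'+v''')-\sigma(yv'+2v)+\tfrac32\sigma v,$$

and apply the derivative of $\mathcal D^{-1}$ to each term.

The first term is the KdV field. By Darboux covariance [3], it moves every $v_j$ by KdV and fixes $\kappa$. The time equation in (8) preserves the lines spanned by $f_j^\pm$, and transports the ratio of two solutions with velocity $4\kappa_j^2+2w$. This is therefore the velocity of $z_j$.

The field $yv'+2v$ generates scaling. It gives $\mathrm dv_j=yv_j'+2v_j$, $\mathrm d\kappa_j=\kappa_j$ and $\mathrm dz_j=-z_j$.

For the field $\frac32v$, we use $\mu_j'=-2q_j\mu_j$ and (10) to get

$$\mu_jv_j=\tfrac23(\mu_jq_j)'+\tfrac43\kappa_j^2\mu_j-\tfrac13\mu_jv_{j-1}.$$

Hence $\langle v_j\rangle_j=\frac43\kappa_j^2-\frac13\langle v_{j-1}\rangle_j$ and $\mathcal G_jv_j=\frac23q_j-\frac13\mathcal G_jv_{j-1}$. Descending induction in (17) gives

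$$\mathrm dv_j=\tfrac32v_j+F_j,\qquad \mathrm d(\kappa_j^2)=2\kappa_j^2+A_j.$$

The variation $B_j=\mathrm dz_j$ is bounded by Lemma 1. Adding the three contributions proves the theorem. ∎

In the original variables, one step of (9) is

$$u_j=u_{j-1}+2\rho(t)e^{\int(2d_2-c)}\partial_x^2\log\varphi_j.$$

For constant $\rho$ this is the DT of [1], with the extra factor $\bar\lambda$ printed there removed.

The source in (19) is nonlocal. It can be controlled because of the exact identity

$$v_{j-1}F_{j-1}-v_jF_j=\big[(\kappa_j^2-q_j^2)g_j-2A_jq_j\big]'. \tag{21}$$

To check it, note that the left side equals $v_{j-1}g_j'+q_j'(v_{j-1}-2F_j)$. Then insert $v_{j-1}-2F_j=g_j'-2q_jg_j-2A_j$, which is (16), and use (10).

**Lemma 2.** *We have $|F_0|\le C$, and*

$$\Big|\int wF_0\Big|+\Big|\int\phi(y-z_j)wF_0\Big|\le CI,\qquad |A_j|\le C(I+E).$$

*Proof.* Call a function $h$ *tame* if $|h|\le C$ and $|h-h^0|\le C(n+I)$. For a number, we require $|h-h^0|\le CI$ instead. Sums and products of tame quantities are tame.

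By (13), $q_j$ and $v_j-(-1)^jw$ are tame. By (14), $\langle\cdot\rangle_j$ and $\mathcal G_j$ send tame functions, and also $w$, to tame quantities. Equations (10) and (16) give

$$F_{j-1}=-F_j+\kappa_j^2-q_j^2+2q_jg_j+2A_j.$$

By induction, all $g_j$, $A_j$ and $F_j$ are tame.

Summing (21) gives $wF_0=K'$, where $K$ is tame and $K(\pm\infty)=\mp2\sum\kappa_jA_j$. At $w=0$, the function $K$ is constant and has opposite limits, so $K^0=0$. Therefore $|K|\le C(n+I)$. Integration by parts gives the two integral bounds.

It remains to estimate $A_j^0$. First-order perturbation theory gives

$$A_j=\tfrac32\int v_N\Psi_j^2-2\kappa_j^2,$$

where $\Psi_j$ is the normalized eigenfunction of $-\partial_y^2-v_N$ with eigenvalue $-\kappa_j^2$. At $w=0$, the negative spectrum consists of these $N$ simple eigenvalues. By (15), $\sqrt{\kappa_j/2}\operatorname{sech}\kappa_j(y-z_j-s_j)$ is an approximate eigenfunction with error $O(E)$. It is therefore within $O(E)$ of $\pm\Psi_j$ in $L^2$. Since $\frac\kappa2\int Q_\kappa\operatorname{sech}^2\kappa y=\frac43\kappa^2$, we obtain $A_j^0=O(E)$. ∎

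## III. Generation of Multi-solitons by DT

For a function $f$ on $J=[\tau_0,\tau_1]$, let

$$[f]^2=\int_{\mathbb R}\sup_{J\cap[s,s+1]}f^2\,ds,$$

with the empty supremum equal to zero. Fubini's theorem and the Cauchy–Schwarz inequality give

$$\int_J|\sigma f|\le S_J[f],\qquad \int_Jf^2\le[f]^2\le f(\tau_0)^2+\int_Jf^2+\int_J|\partial_\tau(f^2)|. \tag{22}$$

**Lemma 3.** *Suppose a Schwartz solution has coordinates throughout $J$, and put $\varepsilon=\|w(\tau_0)\|$. Then, whatever the size of $S_J$,*

$$\sup_J\|w\|+[I]+\|H\|_{L^2(J)}\le C(\varepsilon+S_J),\qquad [E]\le C(1+S_J),\qquad \int_J|\dot\kappa|\le CS_J(1+S_J).$$

*Proof.* For a weight $\chi=\chi(y-z_j)$, Theorem 1 gives

$$\begin{aligned}\partial_\tau\int\chi w^2={}&-3\int\chi'w'^2+\int(\chi'''-4\kappa_j^2\chi')w^2+4\int\chi'w^3-2w(z_j)\int\chi'w^2\\&+\sigma\int(y-z_j-B_j)\chi'w^2+2\sigma\int\chi wF_0.\end{aligned}$$

Take $\chi=\phi$ or $\chi=\phi'$. By Sobolev's inequality $|w(z_j)|\le CH$, and the two cubic terms are at most $C\|w\|H^2$. By Cauchy–Schwarz and Lemma 2, the second line is at most $C|\sigma|I$. Since $|\phi'''|\le\nu^2\phi'$ and $\delta_0$ is small,

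$$\partial_\tau\sum_j\int\phi(y-z_j)w^2\le-c_0H^2+C|\sigma|I,\qquad |\partial_\tau(I^2)|\le CH^2+C|\sigma|I.$$

Using (22), we find

$$\int_JH^2+[I]^2\le C(\varepsilon^2+S_J[I]).$$

This bounds $H$ and $[I]$. The choice $\chi=1$ gives $|\partial_\tau\|w\|^2|\le C|\sigma|I$, which bounds $\|w\|$.

For $i<j$, put $\zeta=z_j-z_i$ and $E_{ij}=\operatorname{sech}\beta\zeta$. By (20),

$$\dot\zeta=4(\kappa_j^2-\kappa_i^2)+O(H)+\sigma(\zeta+O(1)).$$

Since $\zeta E_{ij}$ is bounded,

$$\partial_\tau\tanh\beta\zeta\ge c_0E_{ij}^2-CH^2-C|\sigma|E_{ij},\qquad |\partial_\tau(E_{ij}^2)|\le C(E_{ij}^2+H^2+|\sigma|E_{ij}). \tag{23}$$

Thus $[E_{ij}]^2\le C(1+S_J^2+S_J[E_{ij}])$, which bounds $[E]$. Finally, Lemma 2 gives $\int_J|\dot\kappa|\le CS_J[I+E]$. ∎

The reflection $(y,\tau)\mapsto(-y,-\tau)$ preserves the form of Eq. (4) and reflects $w$ and $z$. So Lemma 3 also holds backward in time.

**Theorem 2 (stability).** *There is $\delta_1>0$ with the following property. Let $\tau_0$ be an endpoint of $J$, and suppose that*

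$$\|v(\tau_0)-\mathcal D(0,\bar\kappa,z^*)\|\le\varepsilon,\qquad \varepsilon+S_J\le\delta_1,$$

*for some $z^*\in\mathbb R^N$. Then the $L^2$ solution has coordinates throughout $J$, and*

$$\|v(\tau)-\mathcal D(0,\bar\kappa,z(\tau))\|\le C(\varepsilon+S_J). \tag{24}$$

*If $J=[\tau_0,\infty)$, then $\kappa(\tau)$ converges, $|z_i-z_j|\to\infty$ for $i\ne j$, and $v(\cdot+z_j+s_j,\tau)\to Q_{\kappa_j(\infty)}$ in $L^2_{\rm loc}$.*

*Proof.* For Schwartz data, Lemma 3 gives $\|w\|+|\kappa-\bar\kappa|\le C(\varepsilon+S_J)<\delta_0/2$ as long as the coordinates exist. Hence they exist on all of $J$, and (15) gives (24).

For $L^2$ data, approximate by Schwartz data on compact subintervals. The bounds on $\|w\|$, $[I]$, $[E]$ and the variation of $\kappa$ pass to the limit. On a half-line they imply that $\kappa$ converges and that $I,E\to0$. The local convergence then follows from (13) and (15). ∎

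No separation of the phases is assumed, so (24) holds through all collisions.

**Theorem 3 (existence).** *Let $S_{[0,\infty)}<\infty$, and let $\tau_0$ be large. For every $z^*$ with $z^*_{j+1}-z_j^*\ge1$, there is an $N$-soliton solution with $z(\tau_0)=z^*$ and*

$$\|v(\tau)-\mathcal D(0,\bar\kappa,z(\tau))\|\le CS_{[\tau,\infty)}\qquad(\tau\ge\tau_0). \tag{25}$$

*Proof.* Choose $\tau_0$ so that $S_{[\tau_0,\infty)}$ is small. For $\tau_1>\tau_0$ and $Z\in\mathbb R^N$, solve backward from $v(\tau_1)=\mathcal D(0,\bar\kappa,Z)$. Theorem 2 gives (25) on $[\tau_0,\tau_1]$.

By (20) and Lemma 3, the continuous map $Z\mapsto z(\tau_0)$ differs from $Z\exp(-\int_{\tau_0}^{\tau_1}\sigma)$ by a bounded map. Brouwer's theorem shows that it is onto. Choose $Z$ so that $z(\tau_0)=z^*$.

By (20), $z(\tau)$ is then bounded for each fixed $\tau$, uniformly in $\tau_1$. Integrating the first inequality in (23) gives

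$$\tanh\beta(z_{j+1}-z_j)\ge\tanh\beta-CS_{[\tau_0,\infty)}>0. \tag{26}$$

Let $\tau_1\to\infty$ along a sequence for which the data at $\tau_0$ converge weakly. By weak continuity, the solutions converge weakly at every time to a solution $v$. For each $\tau$, extract a limit $\tilde z$ of the phases. Lower semicontinuity of the norm gives

$$\|v(\tau)-\mathcal D(0,\bar\kappa,\tilde z)\|\le CS_{[\tau,\infty)}.$$

Letting $\tau\to\infty$ and using (11) yields $\|v\|^2=\frac{16}3\sum\bar\kappa_j^3$. This is also the squared norm of every approximating solution, so the convergence is strong.

The coordinates therefore converge. Hence $z(\tau_0)=z^*$, and (25) and (26) hold for $v$. Theorem 2 and (26) give $z_{j+1}-z_j\to+\infty$. Now (15) gives (5). ∎

Since $S_J^2\le\int_J\sigma^2$, this proves part (i) of the Main Theorem. When $\sigma=0$, the error in (25) vanishes, and we recover the exact multi-solitons.

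## IV. Discussions

The nonexistence statements in this section follow from Theorem 5 below.

*Case A. Spectral parameters.* By (3), the $j$-th soliton has asymptotic amplitude and width

$$2\bar\kappa_j^2\,\rho|\rho|^{-4/3}e^{-\int c},\qquad \bar\kappa_j^{-1}|\rho|^{2/3}e^{\int d_2}.$$

This is the adiabatic law of [6,7], here valid for all time. Condition (7) involves neither $N$ nor $\bar\kappa$. Thus a medium with monotone $\rho$ that carries one soliton carries multi-solitons with all spectral parameters.

*Case B. Damping.* Take $a=6$, $b=1$, $d_1=d_2=0$ and $c=\alpha/t$ for $t\ge1$. Then $\rho=t^\alpha$, and $\tau$ is unbounded for $\alpha\le1/2$. Moreover,

$$\int\sigma^2d\tau=\tfrac49\alpha^2\int t^{2\alpha-2}dt.$$

Multi-solitons therefore exist for every $\alpha<1/2$, whereas the constraint of [1] allows only $\alpha=0$. At the cylindrical value $\alpha=1/2$ we have $\sigma=-1/3$. No solution then satisfies (5), although the equation is integrable.

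The threshold can be resolved more finely. Let $\rho^2=t(\log t)^{-\gamma}$ for large $t$, with $\gamma>0$. Then $|\sigma|$ is comparable to $\tau^{-\gamma/(1+\gamma)}$, so multi-solitons exist exactly when $\gamma>1$.

*Case C. Nonuniformity.* The coefficient $d_1$ does not enter the criterion. For $a=6$, $b=1$, $c=0$ and $d_2=\alpha/t$, $t\ge1$, we have $\rho=t^{-2\alpha}$ and $d\tau=t^\alpha dt$. Multi-solitons exist for every $\alpha>-1$, and do not exist at $\alpha=-1$.

*Case D. Initial phases and slow forcing.* The constant in (24) is independent of the initial phases. For the forcing of [8], with its energy parameter fixed and any continuous $f\in L^1\cap L^\infty$, we have $S_{[0,\infty)}^2=O(\epsilon)$. Theorem 2 thus gives the two extensions suggested there, for any $N$. It does so in $L^2$, and does not reproduce the $H^1$ bounds of [8].

## V. Radiation under the Perturbed Constraint

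In [1], a violated constraint was examined numerically. Here we compute the mass $M=\frac{16}3\kappa_N^3$ lost by the leading soliton.

Put $k=\bar\kappa_N$ and $\sigma_J=\sigma\mathbf 1_J$. Let $\hat\sigma_J(\Omega)=\int_J\sigma e^{-i\Omega\tau}d\tau$, and define

$$R_J=\frac1{2\pi}\int_{\mathbb R}\frac{\pi^2\xi^2}{\sinh^2(\pi\xi/2k)}\,\big|\hat\sigma_J(\xi^3+4k^2\xi)\big|^2d\xi. \tag{27}$$

This is the quantity predicted by first-order perturbation theory [6,7].

**Theorem 4 (radiation law).** *Let $\delta$ be small. Suppose that, throughout $J=[\tau_0,\tau_1]$, a solution satisfies $\|w\|+|\kappa-\bar\kappa|+E\le\delta$ and $z_N=\max_jz_j$. Then*

$$|M(\tau_0)-M(\tau_1)-R_J|\le C\sqrt\delta\,S_J(1+S_J). \tag{28}$$

*Proof.* By approximation we may assume that $v$ is Schwartz. Drop the index $N$ from $\kappa,q,g,\mu,\langle\cdot\rangle$. Let $\bar s$ be the value of $s_N$ at $\bar\kappa$, and put

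$$\omega=v_{N-1},\quad \eta=y-z_N-\bar s,\quad V=k^2\operatorname{sech}^2k\eta,\quad I_*=I+E,\quad H_*=H+E.$$

Thus $I_*\le C\delta$ and $I_*\le H_*$. From now on $\phi=\phi(\eta)$.

In the moving frame, Theorem 1 gives

$$\dot M=-4\kappa\sigma\langle\omega\rangle,\qquad \omega_\tau+\omega'''-4k^2\omega'=\sigma V+\mathcal N, \tag{29}$$

where

$$\begin{aligned}\mathcal N={}&-6\omega\omega'+\big(4\kappa^2-4k^2+2w(z_N)\big)\omega'-\sigma\big[(\eta+\bar s-B_N)\omega'+\tfrac12\omega\big]\\&+\sigma(q+g-k\tanh k\eta)'.\end{aligned}$$

**Step 1: pointwise and weighted bounds.** For $i<N$ we have $1-\theta_i^0\le CEe^{-\beta\eta}$. Replacing these $\theta_i^0$ by $1$ turns $\omega^0$ into $0$ and $\varphi_N^0$ into a multiple of $\cosh\kappa(y-z_N-s_N)$. Together with (13) and (14), this gives

$$|\omega|\le|w|+Cn+CEe^{-\beta\eta},\qquad |\langle\omega\rangle|\le CI_*,\qquad |g|\le C(n+I_*e^{\beta|\eta|}),$$

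$$|q-k\tanh k\eta|\le C\delta e^{\beta|\eta|},\qquad |2\kappa\mu-V|\le C\delta e^{-\nu|\eta|}.$$

Since $\beta=\nu/8$, it follows that

$$\int\phi'\omega^2\le CI_*^2,\qquad \int(\phi+e^{-\nu|\eta|/2})\omega^2\le C\delta^2,\qquad \int\phi'|\omega|^3\le C\delta H_*^2.$$

By Cauchy–Schwarz,

$$\int e^{-3\nu|\eta|/4}|\omega|\le CI_*,\qquad \int e^{-3\nu|\eta|/4}\omega^2\le C\delta I_*.$$

**Step 2: the error term.** The coefficient of $\omega'$ in the second term of $\mathcal N$ is $O(\delta+H)$. If $|\psi|+|\psi'|\le e^{-7\nu|\eta|/8}$, one integration by parts in each term and Step 1 give

$$\Big|\int\psi\mathcal N\Big|\le C\delta(H_*+|\sigma|). \tag{30}$$

We also claim that

$$\Big|\int\phi\omega\mathcal N\Big|\le C\delta(H_*^2+|\sigma|I_*). \tag{31}$$

The first three terms of $\mathcal N$ contribute

$$2\int\phi'\omega^3+O(\delta+H)\int\phi'\omega^2+\frac\sigma2\int(\eta+\bar s-B_N)\phi'\omega^2,$$

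which obeys this bound. For the last term, (21) with $j=N$ gives

$$\int\phi\omega(q+g)'=\langle\omega\rangle\int\phi q'-\int\phi'(\kappa^2-q^2)g.$$

Replacing $\kappa^2-q^2$ by $2\kappa\mu$ costs $O(\delta I_*)$. Since $(\mu g)'=\mu(\omega-\langle\omega\rangle)$, the right side then becomes

$$\int\phi V\omega+\langle\omega\rangle\int\phi(q'-V)+O(\delta I_*).$$

Finally,

$$\int\phi(q'-V)=\phi(\infty)(\kappa-k)-\int\phi'(q-k\tanh k\eta)=O(\delta).$$

This proves (31).

**Step 3: the linear response.** Let $\ell$ solve

$$\ell_\tau+\ell'''-4k^2\ell'=\sigma V,\qquad \ell(\tau_0)=0.$$

For $0<p<2k$, conjugation by $e^{p\eta}$ gives a generator whose symbol has real part $-3p\xi^2-p(4k^2-p^2)$. Also $e^{p\eta}V$ belongs to every $H^s$. Taking $p=\beta$ and $p=\nu$ yields

$$|\ell|+|\ell'|\le C\lambda\min(e^{-\beta\eta},e^{-\nu\eta}),\qquad \lambda(\tau)=\int_{\tau_0}^\tau e^{-c_0(\tau-s)}|\sigma(s)|ds.$$

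Minkowski's inequality gives $[\lambda]\le CS_J$. The function $\phi\ell$ is admissible in (30), up to a factor $C\lambda$. By Plancherel's theorem and $\hat V(\xi)=\pi\xi/\sinh(\pi\xi/2k)$,

$$2\int_J\sigma\int V\ell=\|\ell(\tau_1)\|^2=R_J. \tag{32}$$

**Step 4: comparison.** Put $\tilde\omega=\omega-\ell$. From (29)–(31),

$$\partial_\tau\int\phi\tilde\omega^2\le-c_0\int\phi'\tilde\omega^2+C\delta\big(H_*^2+\lambda^2+|\sigma|(I_*+\lambda)\big).$$

Integrating, and using Lemma 3 and (22), we obtain

$$\int_J\int\phi'\tilde\omega^2\le C\delta(1+S_J)^2.$$

Let $\Delta=\int V\tilde\omega$. Then $\Delta^2\le C\int\phi'\tilde\omega^2$ and $|\Delta|\le C(I_*+\lambda)$. By (30),

$$|\dot\Delta|\le C\Big(\int\phi'\tilde\omega^2\Big)^{1/2}+C\delta(H_*+|\sigma|).$$

Hence (22) gives $[\Delta]^2\le C\delta(1+S_J)^2$. By (29) and Step 1,

$$-\dot M=2\sigma\int V\ell+2\sigma\Delta+O(\delta|\sigma|I_*).$$

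Integrating over $J$ and applying (22) and (32) proves (28). ∎

To pass from $R_J$ back to the coefficients, fix a length $l>0$ and put

$$\tilde S_J^2=\int_{\mathbb R}\Big(\int_{J\cap[s,s+l]}\sigma\,d\tau\Big)^2ds.$$

Suppose $S_{[0,\infty)}=\infty$. We say that $\sigma$ is *non-cancelling* if, for some $l$,

$$\limsup_{\tau\to\infty}\tilde S_{[0,\tau]}/S_{[0,\tau]}>0. \tag{33}$$

This holds with $l=1$ whenever $\rho$ is eventually monotone.

**Theorem 5 (nonexistence).** *Suppose that $S_{[0,\infty)}=\infty$ and that (33) holds. For each $\bar\kappa$ there is $\delta>0$ such that no $L^2$ solution satisfies, for all large $\tau$,*

$$\Big\|v-\sum_jQ_{\bar\kappa_j}(\cdot-y_j(\tau))\Big\|\le\delta,\qquad y_{j+1}-y_j\ge1/\delta.$$

*In particular, Eq. (1) has no $N$-soliton solution.*

*Proof.* If $\psi$ is supported in a unit interval, Cauchy–Schwarz gives $\|\psi*\sigma_J\|\le C\|\psi\|S_J$.

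Given $\epsilon>0$, choose a Schwartz function $\psi$ with compactly supported Fourier transform such that

$$\sum_{i\in\mathbb Z}\|\mathbf 1_{[-l,0]}-\psi\|_{L^2(i,i+1)}\le\epsilon.$$

The weight in (27) is continuous and positive, and $\xi\mapsto\xi^3+4k^2\xi$ is a diffeomorphism of $\mathbb R$. Thus $\|\psi*\sigma_J\|^2\le C_\epsilon R_J$, and so

$$\tilde S_J\le C_\epsilon\sqrt{R_J}+C\epsilon S_J, \tag{34}$$

where $C_\epsilon$ is independent of $J$.

Suppose such a solution exists for $\tau\ge\tau_0$. By (15) and Lemma 1, Theorem 4 applies on every $J=[\tau_0,\tau]$, with $C\delta$ in place of $\delta$. Since $M$ varies by at most $C\delta$, we get

$$R_J\le C\sqrt\delta\,(1+S_J)^2.$$

Divide (34) by $S_J$, which tends to infinity. Replacing $\tau_0$ by $0$ changes $S_J$ and $\tilde S_J$ by bounded amounts. The upper limit in (33) is therefore at most $CC_\epsilon\delta^{1/4}+C\epsilon$. Choosing first $\epsilon$ and then $\delta$ small gives a contradiction. ∎

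For monotone $\rho$, we have

$$\int_i^{i+1}|\sigma|\,d\tau=\tfrac23\big|\log(\rho_{i+1}/\rho_i)\big|.$$

So (7) is equivalent to $S_{[0,\infty)}<\infty$, and Theorems 3 and 5 prove part (ii) of the Main Theorem.

Condition (33) also covers oscillating media. Let $\sigma=\tau^{-\gamma}P(\tau)$ for large $\tau$, where $\gamma\ge0$ and $P$ is a nonzero continuous periodic function. Choose $l$ so that $\int_s^{s+l}P$ does not vanish identically. For $\gamma\le1/2$, both $S_{[0,\tau]}^2$ and $\tilde S_{[0,\tau]}^2$ are comparable to $\int_1^\tau s^{-2\gamma}ds$. Hence multi-solitons exist exactly when $\gamma>1/2$.

## VI. Conclusions

We have studied Eq. (1) without requiring the function (2) to be constant. The results are as follows.

(1) For arbitrary coefficients, the $N$-fold DT reduces Eq. (1) near the multi-solitons to the exact system (19)–(20).

(2) If $S_{[0,\infty)}<\infty$, multi-solitons exist with arbitrary spectral parameters and $N$ free phases. If this quantity is small, the Darboux multi-solitons are stable in $L^2$ for all time, including during collisions.

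(3) The leading soliton loses mass according to (27)–(28). For monotone $\rho$, and more generally under (33), the condition in item (2) is therefore necessary as well as sufficient.

We have not proved uniqueness of the solution with given phases. Necessity also remains undecided when (33) fails, as can happen if $\rho$ oscillates ever faster. The weight in (27) decays rapidly at high frequency, so we do not expect the same criterion in that case.

## References

[1] L.-J. Liu and X. Yu, *Darboux transformation for the nonisospectral and variable-coefficient KdV equation*, arXiv:1710.05102.

[2] M. M. Crum, Quart. J. Math. Oxford 6 (1955) 121.

[3] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons*, Springer, 1991.

[4] R. O. Popovych and O. O. Vaneeva, *More common errors in finding exact solutions of nonlinear differential equations. I*, arXiv:0911.1848, Eq. (6).

[5] N. Joshi, Phys. Lett. A 125 (1987) 456.

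[6] V. I. Karpman and E. M. Maslov, Sov. Phys. JETP 46 (1977) 281; 48 (1978) 252.

[7] D. J. Kaup and A. C. Newell, Proc. R. Soc. Lond. A 361 (1978) 413.

[8] R. W. S. Westdorp and H. J. Hupkes, *Soliton amplification in the Korteweg–de Vries equation by multiplicative forcing*, arXiv:2404.01755.

[9] R. W. S. Westdorp and H. J. Hupkes, *Stability of stochastically forced solitons in the Korteweg–de Vries equation*, arXiv:2504.17407.

[10] J. Holmer, *Dynamics of KdV solitons in the presence of a slowly varying potential*, arXiv:1001.1583.

[11] C. Muñoz, Anal. PDE 4 (2011) 573.

[12] M. A. Alejo, C. Muñoz and L. Vega, Trans. Amer. Math. Soc. 365 (2013) 195.

[13] R. Killip and M. Vişan, Commun. Math. Phys. 389 (2022) 1445.

[14] F. Merle and L. Vega, Int. Math. Res. Not. (2003) 735.

[15] T. Mizumachi and D. Pelinovsky, *Bäcklund transformation and $L^2$-stability of NLS solitons*, arXiv:1011.5922.

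[16] T. Buckmaster and H. Koch, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015) 1071.

[17] T. Kato, Adv. Math. Suppl. Stud. 8 (1983) 93.

[18] Y. Martel and F. Merle, Arch. Ration. Mech. Anal. 157 (2001) 219.

[19] Y. Martel, Amer. J. Math. 127 (2005) 1103.

[20] R. L. Pego and M. I. Weinstein, Commun. Math. Phys. 164 (1994) 305.

[21] J. Bourgain, Geom. Funct. Anal. 3 (1993) 209.

[22] C. E. Kenig, G. Ponce and L. Vega, J. Amer. Math. Soc. 9 (1996) 573.
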